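\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TW}{\mathrm{TW}}

\title{Longest Lipschitz paths: from Tracy--Widom to Gumbel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basdevant and Gerin studied the Hammersley problem for paths with slopes in a
prescribed interval. They obtained Tracy--Widom fluctuations for a central range
of rectangles and left the other cases open. We find the limit law for every
rectangle. Outside the central range the length exceeds its first order by an
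explicit multiple of $t^{1/3}(\log t)^{2/3}$ and has Gumbel fluctuations of order
$(t/\log t)^{1/3}$. In the critical window the limit is a supremum of the Airy
sheet over a quadrant. The wandering exponent is $2/3$ in all cases.

The main tool is an exact formula, in terms of the roots of Kepler's equation,
for the exponential rate of the probability that a long strip contains no
increasing path with more than $k$ points.
\end{abstract}

\noindent{\bf MSC Classification:} 60K35, 60F05, 60G70.\\
{\bf Keywords:} last-passage percolation, Hammersley's process, longest
increasing paths, Gumbel distribution, Airy sheet.

\section{Introduction}

An increasing path through a unit Poisson process in a rectangle of area $n^2$
can collect about $2n+n^{1/3}\TW$ points, where $\TW$ has the GUE Tracy--Widom
law \cite{BDJ}. The optimal paths wander at distance $n^{2/3+o(1)}$ from the
diagonal \cite{J}. Basdevant and Gerin \cite{BG} asked how much of this KPZ
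behaviour survives a Lipschitz constraint, and found that the answer depends on
the shape of the rectangle. They left three questions open: the fluctuations at
the critical shapes, their exact order beyond these shapes, and the wandering
exponent. We answer all three.

Fix $0\le\alpha<\beta<\infty$ and a Poisson process $\Xi$ of intensity one in the
plane. A \emph{chain} is a sequence of points of $\Xi$ with increasing abscissae
such that consecutive points are joined by a segment with slope in
$[\alpha,\beta]$. Let $L^{\alpha,\beta}(A,B)$ be the largest number of points of a
chain in $[0,A]\times[0,B]$. For $\alpha>0$, exchanging the axes shows that
$L^{\alpha,\beta}(A,B)$ has the law of $L^{1/\beta,1/\alpha}(B,A)$. We may and do
assume throughout that
\begin{equation}\label{eq:wlog}
B/A\ge\sqrt{\alpha\beta}.
\end{equation}
For $(A,B)=(at,bt)$ we call the case \emph{central}, \emph{critical} or
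\emph{non-central} according as $b/a$ is smaller than, equal to or larger than
$(\alpha+\beta)/2$.

\begin{prop}[\cite{BG}, Theorems 2 and 5]\label{prop:BG}
Let $L_t=L^{\alpha,\beta}(at,bt)$. Then $L_t/t\to f$, where
$f=2\sqrt{(\beta a-b)(b-\alpha a)/(\beta-\alpha)}$ in the central case and
$f=a\sqrt{\beta-\alpha}$ otherwise. In the central case
$(L_t-ft)/(ft/2)^{1/3}\to\TW$ in law. In the non-central case
$t^{1/3}\ll L_t-ft\ll t^{1/3+\eps}$ in probability, for every $\eps>0$.
\end{prop}

We let the shape of the rectangle vary with its size. The relevant parameters are
\[
n=\frac{A\sqrt{\beta-\alpha}}{2},\qquad
\ell=\frac{B-\frac{\alpha+\beta}{2}A}{\sqrt{\beta-\alpha}},\qquad
\tau=\frac{\ell}{n^{2/3}},\qquad
N=\sqrt{n^2-\ell^2}\quad(\text{when }\ell\le0).
\]
Let $\cS$ be the Airy sheet (see Proposition~\ref{prop:known}), and set
$H_\tau=\sup\{\cS(x,y): x\ge0,\ y\le\tau\}$. Let $G$ be a Gumbel variable:
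$\P(G\le x)=\exp(-e^{-x})$.

\begin{theo}[Fluctuations in the whole range]\label{th:main}
Write $L=L^{\alpha,\beta}(A,B)$ and let $(A,B)$ vary with $A\to\infty$. The
following convergences hold in law.
\begin{enumerate}
\item[(i)] If $\tau\to-\infty$ and $N\to\infty$, then $(L-2N)/N^{1/3}\to\TW$.
\item[(ii)] If $\tau\to\tau_0\in\R$, then $(L-2n)/n^{1/3}\to H_{\tau_0}$, which is
almost surely finite.
\item[(iii)] If $\tau\to+\infty$ and $\log\tau=o(n^{2/5})$, then with
$\lambda=\frac34\log\tau$,
\begin{equation}\label{eq:gumbel}
2\lambda^{1/3}\Big(\frac{L-2n}{n^{1/3}}-\lambda^{2/3}\Big)
-\frac16\log\lambda+\frac12\log(2\pi)\ \longrightarrow\ G .
\end{equation}
\end{enumerate}
\end{theo}

\begin{cor}[Rectangles of fixed shape]\label{cor:fixed}
For $(A,B)=(at,bt)$, item (i) applies in the central case, item (ii) with
$\tau_0=0$ in the critical case, and item (iii) in the non-central case. In each
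case all moments converge. In particular, in the non-central case,
\[
\E L_t-ft\sim\Big(\frac f{32}\Big)^{1/3}t^{1/3}(\log t)^{2/3},\qquad
\mathrm{Var}\,L_t\sim\frac{\pi^2}{6}\Big(\frac{ft}{4\log t}\Big)^{2/3}.
\]
\end{cor}

Thus the excess over $t^{1/3}$ in Proposition~\ref{prop:BG} is a deterministic
shift, and the true fluctuations are \emph{smaller} than $t^{1/3}$. At the critical
shape the cube-root scaling holds, but the law changes: $H_0>\cS(0,0)$ almost
surely, because $\cS(0,\cdot)$ is locally absolutely continuous with respect to
Brownian motion \cite{CH}.

Item (iii) comes from an approximation of the whole distribution function, which
needs no restriction on the growth of $\tau$. Let $k\ge0$ be an integer and
$w\ge0$. The function $\theta\mapsto(k+1)\theta-w\sin\theta$ is convex on $[0,\pi]$
and goes from $0$ to $(k+1)\pi$. Hence for $1\le j\le k$ Kepler's equation
\begin{equation}\label{eq:kepler}
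(k+1)\theta_j-w\sin\theta_j=j\pi
\end{equation}
has a unique root $\theta_j\in(0,\pi)$, and this root is continuous in $w$. We put
\[
I_k(w)=w+2\sum_{j=1}^k\cos\theta_j .
\]

\begin{theo}[Uniform approximation]\label{th:approx}
There is $C=C(\alpha,\beta)$ such that, whenever $n\ge1$ and $\tau\ge2$,
\[
\sup_{k\ge0}\Big|\P\big(L^{\alpha,\beta}(A,B)\le k\big)-e^{-\ell I_k(2n)}\Big|
\le C\,\frac{\log\tau}{\tau}.
\]
\end{theo}

We next turn to the optimal chains. By \cite[Theorem 3]{BG} they stay within
$o(t)$ of the diagonal or, in the non-central case, of some line with slope
$(\alpha+\beta)/2$.

\begin{theo}[Localization of paths]\label{th:loc}
Let $(A,B)=(at,bt)$.
\begin{enumerate}
\item[(i)] In the central and critical cases, for each $\eps>0$ there is $K$ such
that for large $t$, with probability at least $1-\eps$, every optimal chain $\pi$
satisfies
\[
K^{-1}t^{2/3}\le\max_{(x,y)\in\pi}|y-bx/a|\le Kt^{2/3}.
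\]
\item[(ii)] In the non-central case there is $K$ such that, with probability
tending to one, the oscillation of $y-\frac{\alpha+\beta}2x$ along every optimal
chain lies between $t^{2/3}/\log t$ and $Kt^{2/3}\log t$. Moreover, let $G_t$ be
the left side of \eqref{eq:gumbel}, and let $U_t$ be the value of
$(y-\frac{\alpha+\beta}2x)/(B-\frac{\alpha+\beta}2A)$ at any measurably chosen
point of an optimal chain. Then $(G_t,U_t)\to(G,U)$ in law, with $U$ uniform on
$[0,1]$ and independent of $G$.
\end{enumerate}
\end{theo}

The closest earlier results concern the Airy$_1$ process $\mathcal A_1$. Pu
\cite{Pu} found the first order of its maximum over a long interval (see also
\cite{BB}). Ferrari and Liu \cite{FL} computed its persistence exponent at levels
at least $3/2$, as a series of derivatives of the Airy function. Chen and Pu
\cite{CP} recently proved that the maximum is asymptotically Gumbel, and the
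constants in \eqref{eq:gumbel} agree with theirs for the process
$2^{1/3}\mathcal A_1(2^{-2/3}\cdot)$. These results correspond to sending
$n\to\infty$ first and $\tau\to\infty$ afterwards. They do not cover the
non-central case, where $\tau$ is of order $n^{1/3}$ and events of polynomially
small probability have to be estimated up to a factor $1+o(1)$. We do not use them
or their Fredholm determinants. We compute instead the persistence exponent of the
Poisson model itself, for every size and every level (Proposition~\ref{prop:rate}).

\section{The exact rate in a strip}

\subsection{Change of coordinates}

We use a variant of the linear coupling of \cite{BG}. Set
\[
X=\frac{y-\frac{\alpha+\beta}2x}{\sqrt{\beta-\alpha}},\quad
T=\frac{\sqrt{\beta-\alpha}}2\,x,\quad u=T+X,\quad v=T-X,\quad
\kappa=\frac{\beta+\alpha}{\beta-\alpha}\ge1 .
\]
Then $u$, $v$ and $X+\kappa T$ are obtained by dividing $y-\alpha x$, $\beta x-y$
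and $y$ by $\sqrt{\beta-\alpha}$. In the coordinates $(u,v)$, the process $\Xi$ has
intensity one and chains are the usual increasing sequences. In the coordinates
$(X,T)$, which we use by default, the intensity is two and the order is
$p\preceq q\iff|X_q-X_p|\le T_q-T_p$. The rectangle $[0,A]\times[0,B]$ becomes
\[
\cP=\cP(n,\ell,\kappa)=\{0\le T\le n,\ \ 0\le X+\kappa T\le\ell+\kappa n\}.
\]

Let $L(D)$ be the length of a longest chain in a set $D$. Let
$L(p,q)=L(\{z\ne p:p\preceq z\preceq q\})$, with the value $-\infty$ if
$p\not\preceq q$. The law of $L(p,q)$ depends only on
$\sqrt{(T_q-T_p)^2-(X_q-X_p)^2}$, which we call the \emph{distance} from $p$ to $q$.
For $E,F\subset\R$ put
\[
L_n(E,F)=\sup_{x\in E,\,y\in F}L\big((x,0),(y,n)\big).
\]
A chain in $\R\times(0,n)$ whose first and last abscissae lie in $E$ and $F$ has
at most $L_n(E,F)$ points. A chain is \emph{geodesic} if no longer chain has the
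same first and last points. Since $T$ and $X+\kappa T$ are nondecreasing for
$\preceq$, the optimal chains of $\cP$ are geodesic, and
\begin{equation}\label{eq:halflines}
L(\cP)\ge L_n\big([0,\infty),(-\infty,\ell]\big).
\end{equation}

\begin{prop}[Exact rate]\label{prop:rate}
For all $n,h>0$ and every integer $k\ge0$,
\begin{equation}\label{eq:sandwich}
\P\big(L_n([0,h],\R)\le k\big)\ \le\ e^{-hI_k(2n)}\ \le\
\P\big(L([0,h]\times[0,n])\le k\big).
\end{equation}
\end{prop}

\subsection{Proof of Proposition \ref{prop:rate}}

The case $k=0$ is immediate, since $I_0(2n)=2n$ is the mean number of points per
unit length of the strip $\R\times[0,n]$. Let $k\ge1$, $w=2n$ and $I=I_k(w)$.

We run Hammersley's process \cite{AD} along the strip, with $u$ as time. In the
coordinates $(u,\zeta)$, where $\zeta=u+v=2T$, the points of the strip form a unit
Poisson process on $\R\times[0,w]$. Let $D_u$ be the part of the strip where the
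first of these coordinates lies in $[0,u]$. Let $Y_i(u)$ be the smallest
$v$-coordinate of the last point of a chain of length $i$ in $D_u$ (infinite if
there is none), and set $Z_i(u)=\min(w,u+Y_i(u))$. The vector
$Z=(Z_1,\dots,Z_k)$ starts at $\mathbf w=(w,\dots,w)$ and lives in
\[
\Delta_w=\{0\le z_1\le\dots\le z_k\le w\}.
\]
We put $z_0=Z_0=0$. A new point $(u,\zeta)$ extends a chain of length $i$ exactly
when $Z_i\le\zeta$. So $Z$ is a Markov process with the following rules.
\begin{itemize}
\item Between arrivals, each $Z_i$ grows at unit speed until it reaches $w$.
\item An arrival with $Z_{i-1}<\zeta<Z_i$ moves $Z_i$ to $\zeta$.
\item An arrival with $\zeta>Z_k$ creates a chain of length $k+1$, and we kill the
process.
\end{itemize}
The process is alive at time $u$ if and only if $L(D_u)\le k$. Its generator is
\[
\mathcal G F(z)=\sum_{i:\,z_i<w}\partial_iF(z)
+\sum_{i=1}^k\int_{z_{i-1}}^{z_i}F(z_1,\dots,z_{i-1},\zeta,z_{i+1},\dots,z_k)\,d\zeta-wF(z).
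\]

We look for an eigenfunction in the form of a determinant whose rows are
successive derivatives, as in Sch\"utz's solution of TASEP \cite{Sch}. With
$\omega_j=-e^{\mathrm i\theta_j}$, define row vectors $\phi_0,\dots,\phi_{k+1}$ and
a function $\Psi$ by
\[
\phi_i(\zeta)=\Big(\mathrm{Im}\big(\omega_j^{\,i}e^{\zeta\omega_j}\big)\Big)_{1\le j\le k},
\qquad \Psi(z)=\det\big(\phi_i(z_i)\big)_{1\le i\le k}.
\]

\begin{lem}\label{lem:eigen}
We have $\mathcal G\Psi=-I\Psi$ and $\Psi(\mathbf w)\neq0$, and
$\Psi/\Psi(\mathbf w)>0$ on $\Delta_w$.
\end{lem}

\begin{proof}
By \eqref{eq:kepler}, $\omega_j^{k+1}e^{w\omega_j}$ is a nonzero real number.
Therefore, with $M=\mathrm{diag}(-2\cos\theta_j)$,
\[
\phi_i'=\phi_{i+1},\qquad\phi_0(0)=0,\qquad\phi_{k+1}(w)=0,\qquad
\phi_{i-1}+\phi_{i+1}=\phi_iM .
\]
Write $\Psi_i[\varphi]$ for the determinant $\Psi(z)$ with row $i$ replaced by
$\varphi$. Then $\partial_i\Psi=\Psi_i[\phi_{i+1}(z_i)]$. This vanishes when
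$z_i=w$: the new row equals row $i+1$ if $i<k$, and is zero if $i=k$. So the
restriction $z_i<w$ can be dropped from $\mathcal G\Psi$. The $i$-th integral in
$\mathcal G\Psi$ equals $\Psi_i[\phi_{i-1}(z_i)]-\Psi_i[\phi_{i-1}(z_{i-1})]$. The
second term vanishes, since its new row equals row $i-1$ if $i>1$, and is zero if
$i=1$. Hence
\[
\mathcal G\Psi=\sum_{i=1}^k\Psi_i[\phi_i(z_i)M]-w\Psi=(\mathrm{tr}\,M-w)\Psi=-I\Psi .
\]
Next, $\Psi(\mathbf w)$ is a nonzero multiple of $\det(\sin(i\theta_j))_{i,j\le k}$.
This determinant is nonzero, because $\sin(i\theta)/\sin\theta$ is a polynomial of
degree $i-1$ in $\cos\theta$ and the $\theta_j$ are distinct points of $(0,\pi)$.
For $\psi=\Psi/\Psi(\mathbf w)$, Dynkin's formula gives
\begin{equation}\label{eq:dynkin}
\E_z\big[\psi(Z(u));\ \text{alive at time }u\big]=e^{-Iu}\psi(z),\qquad z\in\Delta_w .
\end{equation}

To prove positivity, keep $k$ fixed and let $w$ vary. The minimum $m(w)$ of $\psi$
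over $\Delta_w$ is continuous on $[0,\infty)$, and $m(0)=1$. Suppose that
$m(w)\ge0$. With probability $e^{-w^2}$ there is no arrival before time $w$, and
then $Z(w)=\mathbf w$ whatever the starting point. By \eqref{eq:dynkin},
$\psi(z)\ge e^{Iw-w^2}>0$ for all $z$. Thus $m$ never vanishes, and so it is
positive everywhere.
\end{proof}

Since $\psi$ is bounded above and below by positive constants, \eqref{eq:dynkin}
yields $u^{-1}\log\P(L(D_u)\le k)\to-I$. Call $q(h)$ and $p(h)$ the left and right
sides of \eqref{eq:sandwich}. The inclusions
$[0,u-n]\times[0,n]\subset D_u\subset[-n,u]\times[0,n]$ show that
$h^{-1}\log p(h)\to-I$ as $h\to\infty$. For every integer $m\ge1$,
\[
q(h)^m\le q(mh)\le p(mh)\le p(h)^m .
\]
The first inequality is the Harris--FKG inequality \cite[Theorem 20.4]{LP}, applied
to $m$ translates of a decreasing event (it is used for the same purpose in
\cite{FL}). The last one follows from independence. Taking $m$-th roots and letting
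$m\to\infty$ gives $q(h)\le e^{-hI}\le p(h)$. \qed

\subsection{Asymptotics of the rate}

\begin{lem}\label{lem:bessel}
Let $\nu=k+1$ and let $J$ denote the Bessel functions. If $0<w<\nu$ then
\begin{equation}\label{eq:series}
I_k(w)=\sum_{m\ge1}\frac2m\,J'_{2m\nu}(2mw).
\end{equation}
If $k=\lfloor2n+sn^{1/3}\rfloor$ with $s\to\infty$ and $s=o(n^{4/15})$, then
\begin{equation}\label{eq:asymp}
I_k(2n)\sim\frac{s^{1/4}}{\sqrt{2\pi}\,n^{2/3}}\,\exp\big(-\tfrac43s^{3/2}\big).
\end{equation}
\end{lem}

\begin{proof}
Let $z=w/\nu<1$ and let $\theta(\varphi)$ solve $\theta-z\sin\theta=\varphi$. Then
$\cos\theta(\varphi)$ is smooth, even and $2\pi$-periodic. An integration by parts
gives its classical Fourier series \cite[\S17.21]{W}:
\[
\cos\theta(\varphi)=-\frac z2+\sum_{m\ge1}\frac2mJ_m'(mz)\cos(m\varphi).
\]
Sum this over $\varphi=j\pi/\nu$, $0\le j<2\nu$. On the left, the terms $j=0$ and
$j=\nu$ cancel and the others give $2\sum_{j=1}^k\cos\theta_j$. On the right, the
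constant gives $-w$ and only the multiples of $2\nu$ survive. This is
\eqref{eq:series}.

Put $y=\sqrt{1-z^2}$. Olver's uniform expansion \cite[10.20.7]{DLMF} implies that,
uniformly in $z\in[\frac12,1)$ as $My^3\to\infty$,
\[
J_M'(Mz)\sim\frac{y^{1/2}}{z\sqrt{2\pi M}}\,e^{-M(\operatorname{artanh}y-y)} .
\]
With $w=2n$ we have $y^2=(s+O(n^{-1/3}))\,n^{-2/3}(1+O(sn^{-2/3}))$. Hence
\[
2\nu(\operatorname{artanh}y-y)=\tfrac43s^{3/2}+O(s^{5/2}n^{-2/3}+s^{1/2}n^{-1/3})
=\tfrac43s^{3/2}+o(1).
\]
So the first term of \eqref{eq:series} is equivalent to the right side of
\eqref{eq:asymp}. The $m$-th term is at most $Ce^{-(m-1)s^{3/2}}$ times the first.
\end{proof}

Formula \eqref{eq:series} is the finite-size counterpart of the series in \cite{FL}.

\section{Fluctuations}

\subsection{Boundary estimates}

From now on $C,c>0$ are constants which may change from line to line. In this
subsection they depend only on $\kappa$. We need three known facts.

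\begin{prop}\label{prop:known}
Let $n\ge1$ and $r\ge0$.
\begin{enumerate}
\item[(A)] {\rm(\cite{LM,LMS}; see \cite[Theorem 2.2]{HS})}
$\P\big(|L((0,0),(0,n))-2n|\ge rn^{1/3}\big)\le Ce^{-cr}$.
\item[(B)] {\rm(\cite[Theorem 2.6]{HS}, after \cite{BSS})} With probability at
least $1-Ce^{-cr}$, all longest chains between $(0,0)$ and $(0,n)$ lie in
$\{|X|\le rn^{2/3}\}$.
\item[(C)] {\rm(\cite[Theorem 1.7]{DV})} The functions
$\cS_n(x,y)=n^{-1/3}\big(L((xn^{2/3},0),(yn^{2/3},n))-2n\big)$ converge in law,
uniformly on compact sets, to the Airy sheet $\cS$ of \cite{DOV}. The function
$\cS$ is continuous, $\cS(0,0)$ has the law of $\TW$, and the law of the process
$\cS(x,y)+(x-y)^2$ is invariant under translations of $\R^2$.
\end{enumerate}
\end{prop}

The next two lemmas use standard arguments, which go back at least to \cite{BSS}.

\begin{lem}\label{lem:window}
Let $n\ge1$, and let $E,F$ be intervals of length $n^{2/3}$ whose left endpoints
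$x_0,y_0$ differ by $dn^{2/3}$. For $r\ge0$,
\[
\P\big(L_n(E,F)\ge2n+(r-d^2/3)n^{1/3}\big)\le Ce^{-cr}.
\]
\end{lem}

\begin{proof}
We may assume $|x_0-y_0|\le2n$, since otherwise $L_n(E,F)=-\infty$. If $n\le8$,
then $d$ is bounded and $L_n(E,F)$ is dominated by a Poisson variable with bounded
mean. Let $n\ge8$, $p=(x_0,-n)$ and $q=(y_0,2n)$. Condition on the points of
$\R\times(0,n]$ and choose a maximizing pair $(x,y)\in E\times F$. The variables
$L(p,(x,0))$ and $L((y,n),q)$ are conditionally independent, and both distances lie
in $[n-n^{1/3},n]$. By (A), each variable exceeds $2n-C_1n^{1/3}$ with probability
at least $1/2$, for a suitable $C_1$. By concatenation, the probability in the
statement is at most
\[
4\,\P\big(L(p,q)\ge6n+(r-d^2/3-2C_1)n^{1/3}\big).
\]
The distance from $p$ to $q$ is $\sqrt{9n^2-d^2n^{4/3}}\in[n,3n-d^2n^{1/3}/6]$, so
(A) concludes.
\end{proof}

\begin{lem}\label{lem:bad}
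Let $n\ge1$, $r>0$ and $g=rn^{2/3}$.
\begin{enumerate}
\item[(a)] $\P\big(L_n([g,\infty),(-\infty,0])\ge2n-rn^{1/3}\big)\le Ce^{-cr}$.
\item[(b)] If $n\ge2$ then, with probability at least $1-Cn^{2/3}e^{-crn^{1/3}}$,
every chain in $\cP$ with at least $2n-g/(2\kappa)$ points starts in
$\{X\ge-g\}$ and ends in $\{X\le\ell+g\}$.
\item[(c)] With probability at least $1-Ce^{-cr}$, every geodesic chain in
$\R\times[0,n]$ which starts and ends in $\{X>g\}$ stays in $\{X\ge-g\}$.
\end{enumerate}
Items (a) and (c) also hold after horizontal translations and reflections.
\end{lem}

\begin{proof}
(a) We may assume $r\ge6$. Cut both half-lines into intervals of length $n^{2/3}$,
indexed by $i,j\ge0$. For the pair $(i,j)$ we have $d=r+i+j+1$, so
$d^2/3-r\ge d$. Lemma~\ref{lem:window} bounds the probability by
$C\sum_{i,j}e^{-c(r+i+j)}$.

(b) The map $(X,T)\mapsto(\ell-X,n-T)$ preserves $\cP$ and reverses the order, so
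it suffices to treat the first point. A point of $\cP$ with $X<-g$ has $T>g/\kappa$
and $X\ge-\kappa n$. We may thus assume that $h=g/(2\kappa)\le n/2$. The length of
a chain starting at such a point is bounded by a time translate of
$L_{n-h}([-\kappa n,0],\R)$. This variable is at most a maximum over $O(n^{2/3})$
pairs of intervals as in Lemma~\ref{lem:window}. Each pair reaches
$2n-h=2(n-h)+h$ with probability at most $Ce^{-ch/n^{1/3}}$.

(c) Work on the event in (B), and let $\Gamma$ be a longest chain between $(0,0)$
and $(0,n)$. Suppose that a geodesic chain $\pi$ starts and ends in $\{X>g\}$ and
has a point $z$ in $\{X<-g\}$. The polygonal lines of $\pi$ and $\Gamma$ meet before
and after $z$. Between these two meetings $\pi$ has at least as many points as
$\Gamma$, because $\pi$ is geodesic. Inserting this portion of $\pi$ into $\Gamma$
gives a longest chain between $(0,0)$ and $(0,n)$ through $z$, a contradiction.
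\end{proof}

\begin{lem}\label{lem:confine}
Let $\ell\ge0$, $n,r\ge1$ and $g=rn^{2/3}$. With probability at least
$1-Ce^{-cr}$, every geodesic chain in $\cP$ with at least $2n-rn^{1/3}$ points lies
in $[-4g,\ell+4g]\times[0,n]$.
\end{lem}

\begin{proof}
Suppose first that $n\le(2\kappa)^3$. For $r\ge2\kappa^2$ we have $g\ge\kappa n$,
so the rectangle contains $\cP$, and smaller $r$ are handled by enlarging $C$.

Otherwise $rn^{1/3}\le g/(2\kappa)$. Let $x,y$ be the first and last abscissae of
the chain, and apply Lemma~\ref{lem:bad}. Outside an event of probability
$Ce^{-cr}$, item (b) gives $x\ge-g$ and $y\le\ell+g$. Item (a) then gives $y>-2g$
and $x<\ell+2g$. We conclude with item (c), translated to $-3g$, and its mirror
image, translated to $\ell+3g$.
\end{proof}

\subsection{The non-central case: Proof of Theorems \ref{th:approx} and
\ref{th:main} (iii)}

Let $1\le r\le\tau/2$, $g=rn^{2/3}$ and $I=I_k(2n)$. By \eqref{eq:halflines} and
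(A), $L(\cP)\ge2n-rn^{1/3}$ with probability at least $1-Ce^{-cr}$. With the same
kind of probability, the mirror image of Lemma~\ref{lem:bad}(a) gives
$L_n([0,\ell-g],[\ell,\infty))<2n-rn^{1/3}$. Combining this with
\eqref{eq:halflines} and Lemma~\ref{lem:confine}, we get
\[
L_n([0,\ell-g],\R)\le L(\cP)\le L\big([-4g,\ell+4g]\times[0,n]\big)
\]
outside an event of probability $Ce^{-cr}$. Proposition~\ref{prop:rate} now yields,
for every $k$,
\begin{equation}\label{eq:twosided}
e^{-(\ell+8g)I}-Ce^{-cr}\le\P(L(\cP)\le k)\le e^{-(\ell-g)I}+Ce^{-cr}.
\end{equation}
We have $I\ge0$ by \eqref{eq:sandwich}, and $|e^{-(1+\delta)x}-e^{-x}|\le C|\delta|$
for $x\ge0$ and $\delta\ge-1/2$. As $g/\ell=r/\tau$, the error in
Theorem~\ref{th:approx} is at most $C(r/\tau+e^{-cr})$. For large $\tau$ we take
$r=c^{-1}\log\tau$, and for bounded $\tau$ we enlarge $C$. This proves
Theorem~\ref{th:approx}.

For Theorem~\ref{th:main}(iii), set
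\begin{equation}\label{eq:kx}
s(x)=\lambda^{2/3}+\frac{x+\frac16\log\lambda-\frac12\log(2\pi)}{2\lambda^{1/3}},
\qquad k(x)=\lfloor2n+s(x)n^{1/3}\rfloor .
\end{equation}
The left side of \eqref{eq:gumbel} is at most $x$ if and only if $L\le k(x)$. For
fixed $x$ we have $s(x)=o(n^{4/15})$, $s(x)^{1/4}\sim\lambda^{1/6}$ and
\[
\tfrac43s(x)^{3/2}=\log\tau+x+\tfrac16\log\lambda-\tfrac12\log(2\pi)+o(1).
\]
Therefore $\ell I_{k(x)}(2n)\to e^{-x}$ by \eqref{eq:asymp}, and
Theorem~\ref{th:approx} concludes. \qed

\subsection{The critical window: Proof of Theorem \ref{th:main} (ii)}

The argument applies to $\cP(n,\ell,\kappa)$ for any fixed $\kappa\ge1$. Put
$\Lambda=(L(\cP)-2n)/n^{1/3}$, and let $M=r+|\tau_0|+2$ with $r\ge1$. By
\eqref{eq:halflines},
\[
\Lambda\ge\sup\{\cS_n(x,y):0\le x\le M,\ -M\le y\le\tau\}.
\]
In particular $\Lambda$ is bounded below in probability.

Fix $\eps\in(0,1)$. By Lemma~\ref{lem:bad}(b), applied with $g=\eps n^{2/3}$, with
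probability tending to one an optimal chain starts in $\{X\ge-\eps n^{2/3}\}$ and
ends in $\{X\le(\tau+\eps)n^{2/3}\}$. If in addition $\Lambda\ge-r$, then by
Lemma~\ref{lem:bad}(a) it starts in $\{X\le Mn^{2/3}\}$ and ends in
$\{X\ge-Mn^{2/3}\}$, outside an event of probability $Ce^{-cr}$. So there is
$\delta(M)$, independent of $\eps$ and tending to $0$ as $M\to\infty$, such that
\[
\Lambda\le\sup\{\cS_n(x,y):-\eps\le x\le M,\ -M\le y\le\tau+\eps\}
\]
with probability at least $1-\delta(M)-o(1)$.

Let $H^M$ be the maximum of $\cS$ over $[0,M]\times[-M,\tau_0]$. We use (C), and
then let $\eps\to0$ using the continuity of $\cS$. For every real $z$ this gives
\[
\P(H^M<z)-\delta(M)\le\liminf\P(\Lambda\le z)\le\limsup\P(\Lambda\le z)\le\P(H^M\le z).
\]
Since $H^M\uparrow H_{\tau_0}$, the last bound can be replaced by
$\P(H_{\tau_0}\le z)$. Letting $z\to\infty$ and then $M\to\infty$ shows that
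$H_{\tau_0}$ is finite. Letting $M\to\infty$ with $z$ fixed gives the convergence.
\qed

\subsection{The central case: Proof of Theorem \ref{th:main} (i)}

We compare $\cP$ with a critical parallelogram. Let $\gamma=\sqrt{\alpha/\beta}$
and $\kappa'=(1+\gamma)/(1-\gamma)$.

\begin{lem}\label{lem:boost}
Assume that $\ell\le0$ and $1\le\mu^2\le(n-\ell)/(n+\ell)$. The map
$(u,v)\mapsto(\mu u,v/\mu)$ preserves order and area, and sends $\cP$ into
$\cP'=\cP(n',\ell',\kappa')$, where $n'\pm\ell'=\mu^{\pm1}(n\pm\ell)$.
\end{lem}

\begin{proof}
In the coordinates $(u,v)$ we have $\cP=\mathcal C\cap(V-\mathcal C)$, where
$V=(n+\ell,n-\ell)$ and $\mathcal C=\{u+v\ge0,\ u+\gamma^2v\ge0\}$. The image of
$\mathcal C$ is $\{u+\mu^2v\ge0,\ u+\mu^2\gamma^2v\ge0\}$. By \eqref{eq:wlog},
$\gamma\mu^2\le\gamma(\beta A-B)/(B-\alpha A)\le1$, so
$\mu^2\gamma^2\le\gamma<1\le\mu^2$. Taking convex combinations, we see that the
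image lies in $\{u+v\ge0,\ u+\gamma v\ge0\}$. This is the cone that corresponds to
$\kappa'$.
\end{proof}

The largest admissible $\mu$ gives $\ell'=0$ and $n'=N$. Fix $\tau_0<0$. As soon as
$\tau<\tau_0$, we can by continuity choose $\mu$ such that
$\ell'=\tau_0(n')^{2/3}$. Since $(n')^2-(\ell')^2=N^2$, we then have
$2n'=2N+(\tau_0^2+o(1))N^{1/3}$. By item (ii), $(L(\cP)-2N)/N^{1/3}$ is
stochastically dominated by a variable which converges to $H_{\tau_0}+\tau_0^2$.
By the invariance in (C), this limit has the law of
\[
\sup_{x\ge0\ge y}\big\{\cS(x,y)-2|\tau_0|(x-y)\big\}.
\]
As $\tau_0\to-\infty$ the supremum decreases to $\cS(0,0)$, because $\cS$ is
continuous and $H_0<\infty$. In the other direction,
$L(\cP)\ge L((0,0),(\ell,n))$ and these two points are at distance $N$. So (C)
gives the matching lower bound. \qed

\subsection{Moments: Proof of Corollary \ref{cor:fixed}}

Constants may now depend on $a$ and $b$. We only have to bound all moments of the
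rescaled variables. These variables are at most $C(t+|\Xi\cap\cP|)$ in absolute
value. By the Cauchy--Schwarz inequality we may therefore discard any event whose
probability decays faster than every power of $t$. We call such events negligible.

In the central and critical cases, the lower tail is controlled by (A). For the
upper tail, embed $\cP$ in $\cP(N,0,\kappa')$ by Lemma~\ref{lem:boost} and put
$g=N^{2/3}$. By Lemma~\ref{lem:bad}(b), outside a negligible event the length is at
most $\max\{2N,L_N([-g,\infty),(-\infty,g])\}$. Summing Lemma~\ref{lem:window} over
pairs of intervals, we see that this exceeds $2N+rN^{1/3}$ with probability at most
$Ce^{-cr}$.

In the non-central case $\ell\asymp n$ and $\lambda\sim\frac14\log t$. Use the
notation \eqref{eq:kx}, and let $s_*=s(0)$. Uniformly over the $x$ such that
$s=s(x)\in[s_*/2,\log^2n]$, \eqref{eq:asymp} gives
\[
\ell I_{k(x)}(2n)\sim(s/s_*)^{1/4}\exp\big(-\tfrac43(s^{3/2}-s_*^{3/2})\big).
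\]
This is at most $Ce^{-x/2}$ for $x\ge0$, and at least $ce^{|x|/2}$ for $x\le0$. We
apply \eqref{eq:sandwich} to the rectangle
$[-\kappa n,\ell+\kappa n]\times[0,n]\supset\cP$, and \eqref{eq:twosided} with
$r=\tau/2$. In the above range of $x$ we obtain
\[
\P(G_t>x)\le Ce^{-x/2}\quad(x\ge0),\qquad
\P(G_t\le x)\le\exp(-ce^{|x|/2})+Ce^{-c\tau}\quad(x\le0).
\]
At both ends of the range these events are negligible, so all moments of $G_t$ are
bounded. The two equivalents follow from $n=ft/2$ and $\mathrm{Var}\,G=\pi^2/6$.
\qed

\section{Localization of paths}

The lower bounds in Theorem~\ref{th:loc} rest on a known phenomenon: a thin strip
is costly, because $\TW$ has negative mean. See \cite{DJP} for a detailed study of
such strips.

\begin{lem}\label{lem:tube}
If $g\ge C$ and $n\ge Cg^{3/2}$, then
$\P\big(L([0,g]\times[0,n])\ge2n-cn/g\big)\le e^{-cn/g^{3/2}}$.
\end{lem}

\begin{proof}
For $\eta\in(0,1]$ let $\xi_h=\sup_{[0,\eta]^2}\cS_h$. By (A) and
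Lemma~\ref{lem:window}, $\E e^{c|\xi_h|}$ is bounded uniformly in $h\ge1$ and
$\eta$. Since $\E\,\TW=-1.77\ldots$, (C) allows us to fix $\eta$ such that
$\E\xi_h\le-3/2$ for large $h$. A second-order expansion then gives $\vartheta>0$
such that $\E e^{\vartheta\xi_h}\le e^{-\vartheta}$ for large $h$.

Cut $[0,n]$ into $m=\lfloor n(\eta/g)^{3/2}\rfloor$ intervals of length $h=n/m$, so
that $g\le\eta h^{2/3}$. Then $L([0,g]\times[0,n])-2n$ is at most $h^{1/3}$ times a
sum of $m$ independent copies of $\xi_h$. By Markov's inequality, this sum exceeds
$-m/2$ with probability at most $e^{-\vartheta m/2}$. Finally $mh^{1/3}\ge cn/g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:loc}]
(i) Apply Lemma~\ref{lem:boost} with $\ell'=0$ and $n'=N$. The new abscissa is a
fixed multiple of $y-bx/a$. By (A), with probability at least $1-Ce^{-cr}$, the
optimal chains are geodesic chains of $\cP(N,0,\kappa')$ with at least
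$2N-rN^{1/3}$ points. For $r$ large, Lemma~\ref{lem:confine} gives the upper bound.
Lemma~\ref{lem:tube}, with $g$ a small multiple of $N^{2/3}/r$, gives the lower
bound.

(ii) Here $y-\frac{\alpha+\beta}2x$ is a fixed multiple of $X$, and $U_t=X/\ell$.
By \eqref{eq:gumbel}, $L(\cP)\ge2n$ with probability tending to one.

Let $g'$ be any fixed multiple of $t^{2/3}/\log t$. A chain in $\cP$ along which $X$
oscillates by less than $g'$ lies in one of $O(n)$ strips
$[jg',(j+2)g']\times[0,n]$. By Lemma~\ref{lem:tube}, each strip contains a chain of
$2n$ points with probability at most $e^{-c(\log n)^{3/2}}$. This proves the lower
bound.

Now take $r=K\log n$ with $K$ large, and $g=rn^{2/3}$. With probability tending to
one, the good events of Lemma~\ref{lem:bad}(a),(c) and of their mirror images hold
for all translations by multiples of $g$ of size $O(n)$. By (a), the first and last
abscissae of an optimal chain then differ by at most $2g$. By (c), the chain does
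not go further than $3g$ from the interval between them. So its oscillation is at
most $8g$, which is the upper bound.

It remains to locate the chain. Fix $m$, and let
$R_i=[(i-1)\ell/m,i\ell/m]\times[0,n]$ for $1\le i\le m$. By the above and
Lemma~\ref{lem:confine}, with probability tending to one an optimal chain lies
either in some $R_i$, or in one of the strips $\{|X-i\ell/m|\le8g\}$,
$0\le i\le m$. For fixed $x$, \eqref{eq:sandwich} bounds the probability that one
of these strips contains a chain longer than $k(x)$ by
$16(m+1)gI_{k(x)}(2n)=O(g/\ell)\to0$. As $G_t$ is tight, with probability tending
to one every optimal chain lies in some $R_i$, and $L(\cP)=\max_iL(R_i)$.

The $L(R_i)$ are independent and identically distributed, so
$\P(L(R_i)\le k(x))\to\exp(-e^{-x}/m)$. This limit is continuous in $x$, hence the
probability of a tie tends to zero. By exchangeability,
\[
\P\big(G_t\le x\text{ and all optimal chains lie in }R_i\big)\to\frac1m\exp(-e^{-x}).
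\]
Since $m$ is arbitrary, $(G_t,U_t)\to(G,U)$.
\end{proof}

\section*{Concluding remarks}

\begin{itemize}
\item We have identified $H_\tau$ as a functional of the Airy sheet, but have not
computed its distribution function. It is the maximum over a half-line of the KPZ
fixed point with half-flat initial data, so \cite{MQR} should provide a Fredholm
determinant for it.
\item Theorem~\ref{th:loc}(ii) leaves a logarithmic gap. A second-order expansion
of the upper tail exponent $\frac43(s+d^2)^{3/2}$ in the displacement $d$ suggests
that the true width is $t^{2/3}(\log t)^{-1/6}$. We have not proved this.
\item Proposition~\ref{prop:rate} also holds when $k+1\le2n$, where we do not have
\eqref{eq:series}. It is therefore a natural starting point for the persistence
exponent of $\mathcal A_1$ at the levels left open in \cite{FL}.
\end{itemize}

\end{document}
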